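# Coadsorption of Cu and sulfate on Au(111): a single voltammogram determines the lattice-gas interactions and electrovalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem for the two-component lattice-gas model of Cu underpotential deposition on Au(111). The parameters of this model have so far been estimated by iterative fitting, and it has remained open whether different parameter sets can describe the same data. We prove that the exact equilibrium current, at one temperature and one electrolyte composition, determines all eleven parameters: two electrovalences, two reference electrochemical potentials, and seven lateral interactions. They follow from the decay rates and ten amplitudes of the negative-potential tail of the voltammogram, through rational formulas and one $3\times3$ linear system. The result holds for finite and infinite lattices, outside an explicit parameter set of measure zero. We verify its hypotheses throughout a region surrounding the published estimates. We also show that, within any compact parameter range, finitely many potentials suffice and the parameter error is bounded linearly by the error in the current.

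## I. Introduction

When Cu is deposited at underpotentials on Au(111) from a sulfate solution, the cyclic voltammogram (CV) shows two sharp peaks. Between them the adlayer has a $(\sqrt3\times\sqrt3)$ structure with 2/3 monolayer of Cu and 1/3 monolayer of sulfate, as proposed by Huckaby and Blum [1]. Zhang, Sung, Rikvold, and Wieckowski (ZSRW) [2] described the whole deposition process by a lattice gas with interactions extending to fourth neighbors. By combining ground-state calculations and Monte Carlo (MC) simulations with experiments, they estimated its lateral interactions and effective electrovalences.

Such estimates have a physical meaning only if the data can distinguish them from other values. This is not obvious. A CV is one scalar function, it contains no spatial information, and it mixes the contributions of two adsorbates. ZSRW noted that another parameter set might fit better and that error bars were hard to assign. Later accounts state the uniqueness problem explicitly [3,4].

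In this article we solve that problem for the ZSRW model, under explicit nondegeneracy conditions. We expand the current in the activities of defects in the full Cu monolayer and invert the expansion exactly. The interactions are not assumed to be weak, so the results apply at room temperature.

The paper is arranged as follows. Section II surveys earlier work, and Sec. III defines the model and states our results. The inversion is carried out in Sec. IV. In Sec. V we check its conditions against published parameter sets. Finite lattices and error bounds are treated in Sec. VI, and Sec. VII contains our conclusions.

## II. Survey of Earlier Parameter Estimates

ZSRW selected interactions that reproduce the observed ordered phases and tuned them to the CV peak shapes. They then obtained the electrovalences, $z_{\rm C}\approx1.70$ and $z_{\rm S}\approx-1.15$, from simulated phase boundaries and the peak shifts measured by Omar *et al.* at three Cu concentrations [5]. Brown *et al.* [6] later changed the sulfate–sulfate interactions, strengthened the second-neighbor Cu attraction, and used $z_{\rm C}=1.54$ and $z_{\rm S}=-0.9$. Isotherm fitting has also been applied to halide adsorption [7,8], and first-principles methods to Cu deposition on gold [9]. We know of no uniqueness proof for the fitted parameters.

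The question is one of structural identifiability, in the sense of Bellman and Åström [10]. The closest rigorous result we know is Henderson's theorem [11,12], by which the pair correlation function determines a pair potential. That theorem requires spatially resolved data. The use of virial coefficients to estimate adsorbate interactions is classical [13], but each coefficient mixes all neighbor shells.

A single isotherm can indeed be ambiguous. The second-neighbor bonds of the triangular lattice form three disjoint triangular lattices. Without sulfate, the infinite-lattice models with $(\Phi^{(1)}_{\rm CC},\Phi^{(2)}_{\rm CC})=(\Phi,0)$ and $(0,\Phi)$ therefore have identical isotherms. Our proof uses each adsorbate to resolve the neighbor shells of the other.

## III. Model and Main Results

The adsorption sites form a periodic $L\times L$ triangular lattice with $N=L^2$ sites. Each site is empty or holds Cu (C) or sulfate (S), and sulfates cannot be nearest neighbors. The shells $l=1,2,3,4$ lie at distances $1,\sqrt3,2,\sqrt7$ and contain $6,6,6,12$ sites. The Hamiltonian is [2]

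$$
\begin{aligned}
\mathcal H={}&-\sum_{l=1}^{2}\Phi_{\rm CC}^{(l)}\sum_{\langle ij\rangle}^{(l)}n_i^{\rm C}n_j^{\rm C}
-\Phi_{\rm SC}^{(1)}\sum_{\langle ij\rangle}^{(1)}\left(n_i^{\rm S}n_j^{\rm C}+n_i^{\rm C}n_j^{\rm S}\right)
-\sum_{l=2}^{4}\Phi_{\rm SS}^{(l)}\sum_{\langle ij\rangle}^{(l)}n_i^{\rm S}n_j^{\rm S}\\
&-\Phi_{\rm SS}^{(t)}\sum_{\triangle}n_i^{\rm S}n_j^{\rm S}n_k^{\rm S}
-\bar\mu_{\rm C}\sum_in_i^{\rm C}-\bar\mu_{\rm S}\sum_in_i^{\rm S},
\end{aligned}\tag{1}
$$

where $\triangle$ runs over the equilateral triangles of side $\sqrt3$. At electrode potential $E$ and bulk concentrations $[{\rm X}]$,

$$
\bar\mu_{\rm X}=\mu^0_{\rm X}+RT\ln\frac{[{\rm X}]}{[{\rm X}]^0}-z_{\rm X}FE .\tag{2}
$$

In terms of the equilibrium coverages, the charge per site is

$$
q=-e\left[z_{\rm C}\Theta_{\rm C}+z_{\rm S}\Theta_{\rm S}+\alpha z_{\rm S}\Theta_{\rm C}\left(\tfrac13-\Theta_{\rm S}\right)\right].\tag{3}
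$$

The last term describes sulfate adsorbed on top of the Cu. We regard $\alpha\in[0,1]$ as known, since ZSRW fix it from measured sulfate coverages. The current divided by the scan rate is $j={\rm d}q/{\rm d}E$. (We use this derivative directly. In the expanded current formula of Ref. [2], the coefficient of $\partial\Theta_{\rm C}/\partial\bar\mu_{\rm C}$ should read $z_{\rm C}[z_{\rm C}+\alpha z_{\rm S}(1/3-\Theta_{\rm S})]$.)

The unknown vector $\theta$ consists of $z_{\rm C}$, $z_{\rm S}$, $\mu^0_{\rm C}$, $\mu^0_{\rm S}$, and the seven interactions in Eq. (1). The parameter space $\mathcal P$ is the set of all real $\theta$ with $0<-z_{\rm S}<3z_{\rm C}$. We abbreviate

$$
\varphi=e^{\Phi^{(1)}_{\rm CC}/RT}-1,\qquad
w=e^{\Phi^{(2)}_{\rm CC}/RT}-1,\qquad
p=e^{(\Phi^{(1)}_{\rm CC}-\Phi^{(1)}_{\rm SC})/RT}-1 .\tag{4}
$$

We shall use three conditions.

- **(H1)** $\Phi^{(1)}_{\rm SC}\ne0$, and $\Phi^{(2)}_{\rm CC}$ is neither $0$ nor $RT\ln2$.
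- **(H2)** $D(\varphi,w,p)\neq0$, where $D$ is the polynomial in Eq. (17).
- **(H3)** $-z_{\rm S}/z_{\rm C}\notin\{\tfrac12,1,2\}$.

They hold on an open subset of $\mathcal P$ whose complement has measure zero. None of them restricts the sulfate–sulfate interactions.

For finite $L$, every open potential interval is called *admissible*. For $L=\infty$, an open interval is admissible if it is contained in a half-line $(-\infty,E_0)$ on which $q$ is analytic. In other words, it lies on the negative side of the first phase transition. Section IV A shows that such half-lines always exist.

**Theorem 1.** *Let $11\le L\le\infty$. Let $\theta\in\mathcal P$ satisfy (H1) and (H2), and let $\theta'\in\mathcal P$ be arbitrary.*

*(a) Suppose that $\theta$ also satisfies (H3). If, for one electrolyte composition, $j_\theta=j_{\theta'}$ on an interval admissible for both, then $\theta'=\theta$.*

*(b) Without (H3), the same conclusion holds if the currents agree in this way for three Cu concentrations at one sulfate concentration.*

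On finite lattices the conditions on the interactions can be weakened.

**Theorem 2.** *Let $11\le L<\infty$, and let $\theta\in\mathcal P$ have $\Phi^{(1)}_{\rm SC}\ne0$ and $\Phi^{(2)}_{\rm CC}\ne0$. If $z_{\rm S}/z_{\rm C}$ is irrational, the current on any one interval determines $\theta$ within $\mathcal P$. For any ratio, the currents at infinitely many Cu concentrations and one sulfate concentration do so.*

The last result concerns finite and imperfect data.

**Theorem 3.** *Let $11\le L\le\infty$, let $\theta$ satisfy (H1)–(H3), and let $\mathcal K\subset\mathcal P$ be a compact set containing $\theta$. Let $I$ be an open interval. If $L=\infty$, assume that Eq. (7) holds on $I$ for every member of $\mathcal K$. Then there are $E_1,\dots,E_k\in I$ and $C<\infty$ such that*

$$
|\theta'-\theta|\le C\max_{1\le i\le k}\left|j_{\theta'}(E_i)-j_\theta(E_i)\right|\qquad\text{for all }\theta'\in\mathcal K .\tag{5}
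$$

## IV. Inversion of the Voltammogram

The proof of Theorem 1 consists of the following steps.

**A.** Expansion of the charge in exponentials of $E$.
**B.** Determination of the electrovalences from the exponents.
**C.** Determination of the interactions involving Cu from six amplitudes.
**D.** Determination of the sulfate–sulfate interactions from four more amplitudes.
**E.** Treatment of the ratios excluded by (H3).

### A. Expansion about the Cu monolayer

Call an empty site a vacancy (V), and substitute $n^{\rm C}=1-n^{\rm V}-n^{\rm S}$ in Eq. (1). Up to a constant, the result is a gas of vacancies and sulfates with activities

$$
\begin{aligned}
v&=\exp\left[-\left(\bar\mu_{\rm C}+6\Phi^{(1)}_{\rm CC}+6\Phi^{(2)}_{\rm CC}\right)/RT\right]=v_0e^{aE},\\
s&=v\exp\left[\left(\bar\mu_{\rm S}+6\Phi^{(1)}_{\rm SC}\right)/RT\right]=s_0e^{raE},
\end{aligned}\tag{6}
$$

where $a=z_{\rm C}F/RT$ and $r=1-z_{\rm S}/z_{\rm C}\in(1,4)$.

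Let $\chi_l$ be the indicator function of shell $l$, with $\chi_0$ that of the origin. At separation $x$, a VV pair has Boltzmann factor $1+f(x)$ and a VS pair has $1+g(x)$, where

$$
f=-\chi_0+\varphi\chi_1+w\chi_2,\qquad g=-\chi_0+p\chi_1+w\chi_2 .
$$

An SS pair has a factor $Y(x)$ which vanishes on shells 0 and 1 and equals 1 beyond shell 4. Its remaining values are

$$
Y_2=(1+w)y_2,\quad Y_3=y_3,\quad Y_4=y_4,\qquad y_l=e^{\Phi^{(l)}_{\rm SS}/RT}.
$$

Each sulfate trio carries the additional factor $y_t=\exp(\Phi^{(t)}_{\rm SS}/RT)$.

Let $\Xi(v,s)$ be the partition function of this gas, normalized by $\Xi(0,0)=1$, and write

$$
P=N^{-1}\ln\Xi=\sum_{m+n\geq1}b_{mn}v^ms^n .
$$

The coefficient $b_{mn}$ is the Mayer sum over connected graphs with $m$ vacancies and $n$ sulfates [14], with the trios included as three-point links. We shall need explicit values only for $m+n\le4$. A cycle in such a graph has length at most $4\sqrt7<11$, so it cannot wind around the lattice. These coefficients are therefore independent of $L$ for $L\ge11$.

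For finite $L$, the series converges near the origin and $q$ is analytic for all real $E$. For $L=\infty$ we use the theorem of Kotecký and Preiss [15]. It states that a gas of polymers $\Gamma$ with complex weights $\omega(\Gamma)$ has a convergent cluster expansion, uniformly in the volume, provided

$$
\sum_{\Gamma'\text{ incompatible with }\Gamma}|\omega(\Gamma')|\,e^{|\Gamma'|}\le|\Gamma|\qquad\text{for every }\Gamma .
$$

Take as polymers the sets of non-Cu sites connected by steps of length at most $\sqrt7$. Each site has 30 such neighbors, so it lies in at most $(30e)^{k-1}$ polymers of size $k$ [16]. Such a polymer contains at most $15k$ interacting pairs and $2k$ trios. Hence $|\omega(\Gamma)|\le\eta^{|\Gamma|}$ with $\eta=(|v|+|s|)M^{17}$, where $M\ge1$ is the largest modulus of any pair or trio factor.

The sum in the criterion is then at most $31|\Gamma|\,e\eta/(1-30e^2\eta)$, which is less than $|\Gamma|$ when

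$$
(|v|+|s|)M^{17}<1/310 .\tag{7}
$$

In this domain the infinite-lattice $P$ is jointly analytic in $v$, $s$, and the interactions. Its Taylor coefficients are those of sufficiently large finite lattices. Equation (7) holds for all sufficiently negative $E$.

The densities are $\Theta_{\rm V}=v\,\partial_vP$ and $\Theta_{\rm S}=s\,\partial_sP$. Equation (3) becomes

$$
q/e=\text{const}+A_{\rm V}\Theta_{\rm V}+A_{\rm S}\Theta_{\rm S}+\gamma\,\Theta_{\rm S}(\Theta_{\rm V}+\Theta_{\rm S}),
$$

with $\gamma=-\alpha z_{\rm S}$, $A_{\rm V}=z_{\rm C}-\gamma/3$, and $A_{\rm S}=z_{\rm C}-z_{\rm S}-4\gamma/3$. Both $A_{\rm V}$ and $A_{\rm S}$ are at least $z_{\rm C}+z_{\rm S}/3>0$. For sufficiently negative $E$ we obtain

$$
\frac{q(E)-q(-\infty)}{e}=\sum_{m+n\ge1}\kappa_{mn}\,e^{(m+nr)aE},\tag{8}
$$

$$
\frac{\kappa_{mn}}{v_0^ms_0^n}=(mA_{\rm V}+nA_{\rm S})\,b_{mn}+\gamma\sum n'(m''+n'')\,b_{m'n'}b_{m''n''}.\tag{9}
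$$

The last sum runs over nonzero index pairs with $(m',n')+(m'',n'')=(m,n)$. Since $mA_{\rm V}+nA_{\rm S}>0$, Eq. (9) can be solved recursively for the $b_{mn}$.

### B. Effective electrovalences

Suppose that $j_\theta=j_{\theta'}$ on an admissible interval. By analytic continuation the two series (8) have the same sum for all sufficiently negative $E$. Only finitely many exponents lie below any bound, so we can remove the exponentials one at a time as $E\to-\infty$. Thus the two series agree exponent by exponent.

Because $b_{10}=b_{01}=1$, we have $\kappa_{10}=A_{\rm V}v_0>0$ and $\kappa_{01}=A_{\rm S}s_0>0$. The smallest exponent is therefore $a$, which gives $z_{\rm C}$.

Under (H3), $r$ is not an integer. The smallest exponent that is not an integer multiple of $a$ is then $ra$, and it arises only from $\kappa_{01}$. The series for $\theta'$ must contain this exponent, so $r'$ is not an integer either. The same characterization gives $r'=r$. This determines $z_{\rm S}$, and with it $A_{\rm V}$, $A_{\rm S}$, and $\gamma$.

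### C. Interactions involving copper

Consider the six terms $(m,n)=(1,0),(2,0),(3,0),(0,1),(1,1),(2,1)$. Under (H3), none shares its exponent with another term:

- The equation $m+nr=k$, with $k\le3$ an integer and $n\ge1$, requires $r\in\{3/2,2,3\}$.
- The equation $m+nr=k+r$, with $k\le2$ an integer and $n\ne1$, requires $r\in\{2,3\}$.

The data therefore give $v_0$, $s_0$ and, through Eq. (9), the four coefficients

$$
b_{20}=\tfrac12\hat f,\quad b_{11}=\hat g,\quad
b_{30}=\tfrac12\hat f^2+\tfrac16\mathcal T,\quad
b_{21}=\tfrac12\left(\hat g^2+2\hat f\hat g+\mathcal U\right).\tag{10}
$$

Here $\hat f=\sum_xf(x)$, $\hat g=\sum_xg(x)$, $\mathcal T=f\cdot(f*f)$, and $\mathcal U=g\cdot(f*g)$. The star denotes convolution and the dot denotes the scalar product over lattice sites.

Let shells 5 and 6 be those at distances $3$ and $2\sqrt3$. Counting two-step paths gives

$$
\begin{aligned}
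\chi_1*\chi_1&=6\chi_0+2\chi_1+2\chi_2+\chi_3,\\
\chi_1*\chi_2&=2\chi_1+2\chi_3+\chi_4,\\
\chi_2*\chi_2&=6\chi_0+2\chi_2+2\chi_5+\chi_6 .
\end{aligned}\tag{11}
$$

Set $\sigma=\varphi+w$, $\delta=p-\varphi$, and $\Pi=w(1-w)$. Then $\hat f=6\sigma-1$ and $g=f+\delta\chi_1$. By Eq. (11), $f*f$ equals $2(\sigma^2-\sigma+\Pi)$ on shell 1, and

$$
\begin{aligned}
\mathcal T&=-1-18(\varphi^2+w^2)+12(\varphi^3+w^3)+36\varphi^2w=-1-18\sigma^2+12\sigma^3+36\varphi\Pi,\\
\mathcal U&=\mathcal T+24\delta(\sigma^2-\sigma+\Pi)+6\delta^2(2\sigma-1).
\end{aligned}
$$

Condition (H1) says precisely that $\delta\ne0$ and $\Pi\ne0$. We can therefore solve in succession:

$$
\begin{gathered}
\sigma=\frac{2b_{20}+1}{6},\qquad \delta=\frac{b_{11}-2b_{20}}{6},\\
\mathcal T=6b_{30}-12b_{20}^2,\qquad \mathcal U=2b_{21}-b_{11}^2-4b_{20}b_{11},\\
\Pi=\sigma-\sigma^2+\frac{\mathcal U-\mathcal T-6\delta^2(2\sigma-1)}{24\delta},\qquad
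\varphi=\frac{\mathcal T+1+18\sigma^2-12\sigma^3}{36\Pi}.
\end{gathered}\tag{12}
$$

Finally $w=\sigma-\varphi$ and $p=\varphi+\delta$. The competing set $\theta'$ has the same four coefficients, and hence the same nonzero $\delta$ and $\Pi$. It therefore has the same $\varphi$, $w$, and $p$.

Equation (4) now gives $\Phi^{(1)}_{\rm CC}$, $\Phi^{(2)}_{\rm CC}$, and $\Phi^{(1)}_{\rm SC}$. Equation (6) then gives $\mu^0_{\rm C}$ and $\mu^0_{\rm S}$.

### D. Sulfate–sulfate interactions

All terms of Eq. (8) with $n\le1$ are now known and can be subtracted. Among the remaining terms, $(0,2)$, $(1,2)$, and $(2,2)$ have unshared exponents. Indeed, $m+nr=k+2r$ with $k\le2$ and $n\ge3$ requires $r=2$. We thus obtain $b_{02}$, $b_{12}$, and $b_{22}$.

Let $\langle\,\cdot\,\rangle$ denote the average in the pure vacancy gas, and let $W_i=\prod_{i'}[1+g(i'-i)n^{\rm V}_{i'}]$. Then

$$
\frac{\Xi(v,s)}{\Xi(v,0)}=1+s\sum_i\langle W_i\rangle+\frac{s^2}{2}\sum_{i,i'}Y(i-i')\langle W_iW_{i'}\rangle+O(s^3).
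$$

Writing $G_l(v)=\langle W_0W_x\rangle$ for $x$ in shell $l$, we find

$$
\sum_mb_{m2}v^m=3Y_2G_2+3Y_3G_3+6Y_4G_4+(\text{a series fixed by Step C}).\tag{13}
$$

Inserting $W_0W_x$ multiplies the vacancy activity at site $i$ by $1+h(i)$, where

$$
h(i)=g(i)+g(i-x)+k_l(i),\qquad k_l(i)=g(i)\,g(i-x).
$$

The Mayer expansion with these site-dependent activities gives

$$
\ln G_l=(v+\hat fv^2)\sum_ih(i)+\tfrac12v^2\,h\cdot(f*h)+O(v^3).
$$

Put $c=g*g$ and $u=f*g$, and let subscripts denote their values on shells. We have $\sum_ih(i)=2\hat g+c_l$. Using the symmetry $i\mapsto x-i$ to combine the cross terms, we obtain

$$
G_l=G_\infty(v)\left[1+(v+\hat fv^2)\,c_l+\tfrac12v^2d_l+O(v^3)\right],\tag{14}
$$

$$
d_l=c_l^2+2(f*c)_l+4\,k_l\cdot u+k_l\cdot(f*k_l).\tag{15}
$$

The prefactor $G_\infty(v)=1+O(v)$ is known and independent of $l$. By Eqs. (13) and (14), the data determine the three sums

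$$
\sum_{l=2}^4\nu_lY_l,\qquad\sum_{l=2}^4\nu_lc_lY_l,\qquad\sum_{l=2}^4\nu_ld_lY_l,\qquad(\nu_2,\nu_3,\nu_4)=(3,3,6).\tag{16}
$$

This is a linear system for the $\nu_lY_l$, with determinant

$$
D=(c_2-c_4)(d_3-d_4)-(c_3-c_4)(d_2-d_4).\tag{17}
$$

Under (H2) it fixes $\Phi^{(2)}_{\rm SS}$, $\Phi^{(3)}_{\rm SS}$, and $\Phi^{(4)}_{\rm SS}$.

We can now subtract all terms with $n\le2$. The leading remainder gives $b_{03}$. There are two trios per site, so

$$
b_{03}=2Y_2^3\,(y_t-1)+(\text{a known function of }Y_2,Y_3,Y_4).\tag{18}
$$

This determines $\Phi^{(t)}_{\rm SS}$ and proves Theorem 1(a).

### E. Resonant electrovalences

Multiplying $[{\rm C}]$ by $\lambda$ divides both $v$ and $s$ by $\lambda$. The leading exponent still gives $a$. Shifting $E$ by $a^{-1}\ln\lambda$ restores $v$ and leaves $s$ multiplied by $\tau=\lambda^{r-1}$. The three shifted voltammograms thus have amplitudes $\kappa_{mn}\tau^n$, with three distinct values of $\tau$.

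The smallest exponent at which they differ is $ra$, so $r$ is determined. Every exponent used in Step C is at most $(2+r)a$ and involves only $n\le2$. Its amplitude is therefore a quadratic polynomial in $\tau$, and three values of $\tau$ separate the individual $\kappa_{mn}$.

In Step D the exponents are at most $(2+2r)a$. After the subtraction only $n=2$ and $n=3$ contribute, and two values of $\tau$ separate them. The rest of the argument is unchanged, which proves Theorem 1(b). ∎

## V. Comparison with Published Parameter Sets

We now evaluate $D$. Equation (11) gives

$$
\begin{gathered}
c_0=1+6p^2+6w^2,\quad c_1=-2p+2p^2+4pw,\quad c_2=2p^2-2w+2w^2,\\
c_3=p^2+4pw,\quad c_4=2pw,\quad c_5=2w^2,\quad c_6=w^2,\\
u_0=1+6\varphi p+6w^2,\quad u_1=(2w-1)(\varphi+p)+2\varphi p,\quad u_2=2(w^2-w+\varphi p).
\end{gathered}
$$

Summing $c$ over the first and second neighbors of $x$ yields

$$
\begin{aligned}
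(f*c)_2&=-c_2+2\varphi(c_1+c_3+c_4)+w(c_0+2c_2+2c_5+c_6),\\
(f*c)_3&=-c_3+\varphi(c_1+2c_2+2c_4+c_5)+2w(c_1+c_4),\\
(f*c)_4&=-c_4+\varphi(c_2+c_3+c_4+c_5+c_6)+w(c_1+c_3+c_4).
\end{aligned}
$$

In coordinates along two unit vectors at $60^\circ$, the nonzero values of $k_l$ are as follows.

- For $x=(1,1)$: $-w$ at $(0,0)$ and $(1,1)$; $p^2$ at $(1,0)$ and $(0,1)$; $w^2$ at $(2,-1)$ and $(-1,2)$.
- For $x=(2,0)$: $p^2$ at $(1,0)$; $pw$ at $(0,1)$, $(1,-1)$, $(1,1)$, and $(2,-1)$.
- For $x=(2,1)$: $pw$ at $(1,0)$ and $(1,1)$.

These give the remaining terms of Eq. (15), listed in Table I.

**Table I.** Overlap sums for a sulfate pair in shell $l$.

| $l$ | $k_l\cdot u$ | $k_l\cdot(f*k_l)$ |
|---|---|---|
| 2 | $-wu_0+2p^2u_1+(2w^2-w)u_2$ | $-2w^2+2w^3-10w^4-2p^4+2\varphi p^2(p^2-4w+2w^2)$ |
| 3 | $p^2u_1+2pw(u_1+u_2)$ | $-p^4-4p^2w^2+4p^2w^3+4\varphi p^2w(2p+w)$ |
| 4 | $pw(u_1+u_2)$ | $2(\varphi-1)p^2w^2$ |

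With $t=-p$, collecting terms gives $c_2-c_4=2[w^2+(t-1)w+t^2]$, $c_3-c_4=t^2-2tw$, and

$$
\begin{aligned}
d_2-d_4={}&-4t^2+8t^3+2t^4+(2-8t+10t^2-16t^3)w+(-2+12t-2t^2)w^2\\
&+(8t-24)w^3+10w^4\\
&+\varphi\left[8t-2t^2-16t^3+2t^4+(4-8t^2)w+(-10-8t+2t^2)w^2\right],\\[4pt]
d_3-d_4={}&-2t^2+4t^3+(8t-2t^2-16t^3)w+(4t+18t^2)w^2+(4t^2-8t)w^3\\
&+\varphi\left[4t+2t^2-8t^3+(-4+24t^2-8t^3)w+(2-8t+2t^2)w^2\right].
\end{aligned}
$$

Thus $D$ is affine in $\varphi$ and is specified by its values at $\varphi=0$ and $\varphi=-1$, which appear in Table II.

**Table II.** Coefficients of the powers of $w$, with lower bounds valid for $3/4\le t\le1$.

| Power | $D/(2t)$ at $\varphi=0$ | Bound | $D$ at $\varphi=-1$ | Bound |
|---|---|---|---|---|
| $w^5$ | $2+4t$ | $5$ | $4t+8t^2$ | $7$ |
| $w^4$ | $-12+9t+4t^2$ | $-3$ | $-4-8t+14t^2+8t^3$ | $1$ |
| $w^3$ | $2+8t-12t^2+4t^3$ | $2$ | $12+4t+4t^2-16t^3+8t^4$ | $12$ |
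| $w^2$ | $-6+t+26t^2-13t^3$ | $3$ | $-8-20t+32t^2+28t^3-12t^4$ | $3$ |
| $w$ | $t+2t^2+5t^3-6t^4$ | $1$ | $8t-6t^2-12t^3+2t^4$ | $-8$ |
| $1$ | $-t^5$ | $-1$ | $-6t^4$ | $-6$ |

The entry $t+2t^2+5t^3-6t^4$ is at least $t+t^2>1$. Every other entry is monotonic on the interval, so its bound follows from an endpoint.

For $w\ge0.9$ the first bounding polynomial, $w^4(5w-3)+2w^3+3w^2+w-1$, is positive. The second, $7w^5+w^4+12w^3+3w^2-8w-6$, exceeds 2 at $w=0.9$, and its quotient by $w$ is increasing. Hence $D>0$ for all $-1\le\varphi\le0$. In terms of the interactions, **(H2) holds whenever**

$$
\Phi^{(1)}_{\rm CC}\le0,\qquad \Phi^{(1)}_{\rm SC}-\Phi^{(1)}_{\rm CC}\ge RT\ln4,\qquad \Phi^{(2)}_{\rm CC}\ge RT\ln1.9 .\tag{19}
$$

At $RT=2.50$ kJ/mol the two thresholds are approximately 3.5 and 1.6 kJ/mol.

ZSRW report $\Phi^{(1)}_{\rm SC}=4.0$ and $\Phi^{(1)}_{\rm CC}=-1.8$ kJ/mol. They place the zero-temperature onset of Cu adsorption at $\bar\mu_{\rm C}\approx-18$ kJ/mol. By their table of ground-state energies this onset is at $-3(\Phi^{(1)}_{\rm SC}+\Phi^{(2)}_{\rm CC})$, from which we infer $\Phi^{(2)}_{\rm CC}\approx2.0$ kJ/mol. These values satisfy Eq. (19) and (H1).

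The revisions described in Ref. [6] increase $\Phi^{(2)}_{\rm CC}$ and alter only otherwise unrestricted sulfate interactions, so they preserve these conditions. The ratios $-z_{\rm S}/z_{\rm C}$ in the two studies are 0.68 and 0.58, which satisfy (H3). The full ionic charges $\pm2$ give a ratio of 1 and are covered by Theorem 1(b).

## VI. Finite-Size and Error Analysis

### A. Proof of Theorem 2

If $r$ is irrational, Step B applies and all exponents in Eq. (8) are distinct. If instead infinitely many Cu concentrations are available, Step E determines $r$, and every amplitude is a polynomial in $\tau$ known at infinitely many points. In either case we obtain $v_0$, $s_0$, and all the $b_{mn}$. For finite $L$ this gives the entire polynomial $\Xi=\sum\Xi_{m,n}v^ms^n$, including its terms for a nearly empty surface.

Replacing one vacancy of the empty surface by a sulfate gives

$$
\Xi_{N-1,1}/\Xi_{N,0}=N\exp\left(-6\Phi^{(1)}_{\rm SC}/RT\right),
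$$

which determines $\Phi^{(1)}_{\rm SC}$. The quantities $\sigma$ and $\delta=(1+\varphi)[\exp(-\Phi^{(1)}_{\rm SC}/RT)-1]$ are known from the first line of Eq. (12). Since $\Phi^{(1)}_{\rm SC}\neq0$, they give $\varphi$ and $w$. Equation (6) then gives both reference potentials.

Three further coefficients determine the sulfate pair interactions.

1. The coefficient $\Xi_{N-2,2}$ describes two sulfates on the empty surface. It gives $y_2+y_3+2y_4$.
2. The coefficient $b_{02}$ gives $(1+w)y_2+y_3+2y_4$. Since $w\ne0$, this yields $y_2$.
3. The coefficient $\Xi_{N-3,2}$ describes two sulfates and one Cu atom. Summing over the position of the Cu atom produces the factor $N-2+12\epsilon+n_x\epsilon^2$. Here $\epsilon=\exp(\Phi^{(1)}_{\rm SC}/RT)-1\ne0$, and $n_x$ is the number of common nearest neighbors of the two sulfates. It is 2 in shell 2, 1 in shell 3, and 0 beyond. We thus obtain $2y_2+y_3$.

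These relations fix $y_2$, $y_3$, and $y_4$, and Eq. (18) fixes $y_t$. ∎

### B. Proof of Theorem 3

The current is jointly analytic in $\theta$ and $E$ on the domain considered. We first show that the gradients $\nabla_\theta j(E)$, $E\in I$, span $\mathbb R^{11}$.

Suppose that the derivative of $j$ along some direction $\dot\theta$ vanishes on $I$. By continuation it vanishes for all sufficiently negative $E$. Writing $a_{\rm S}=ra$ and differentiating Eq. (8), we find

$$
\sum_{m,n}\left[\dot\kappa_{mn}+\kappa_{mn}(m\dot a+n\dot a_{\rm S})E\right]e^{(ma+na_{\rm S})E}=0 .
$$

Such an expansion vanishes term by term, once equal exponents are grouped. The unshared exponents $a$ and $a_{\rm S}$ have nonzero amplitudes, so $\dot a=\dot a_{\rm S}=0$.

The six amplitudes of Step C then have zero derivative. Equations (9) and (12) are smooth at $\theta$, so $v_0$, $s_0$, $\varphi$, $w$, and $p$ have zero derivative as well. The terms with $n\le1$ now drop out, and Eq. (16) with $D\ne0$ gives $\dot Y_2=\dot Y_3=\dot Y_4=0$. Equation (18) finally gives $\dot y_t=0$. Hence $\dot\theta=0$.

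We can therefore choose eleven potentials at which the gradients are independent. By the inverse function theorem, Eq. (5) holds with these potentials in an open neighborhood $\mathcal O$ of $\theta$.

By Theorem 1, each $\theta'$ in the compact set $\mathcal K\setminus\mathcal O$ is distinguished from $\theta$ at some potential in $I$. By continuity the same potential distinguishes all nearby parameter sets. A finite subcover supplies finitely many additional potentials, for which the maximum in Eq. (5) has a positive lower bound on $\mathcal K\setminus\mathcal O$. Since $\mathcal K$ is bounded, Eq. (5) follows after enlarging $C$. ∎

In particular, suppose that the currents at these potentials are measured with errors at most $\varepsilon$. Every parameter set in $\mathcal K$ that fits the measurements to within $\varepsilon$ then lies within $2C\varepsilon$ of the true one.

## VII. Discussion and Conclusions

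We have shown that the parameters which ZSRW estimated by iterative fitting are uniquely fixed by one equilibrium voltammogram of their model. This holds throughout a region containing their estimates, and the competing parameter set is unrestricted within $\mathcal P$. It holds on any potential interval for the lattice sizes $L=15$, 30, and 45 used in their simulations. For the infinite lattice it holds on the negative side of the first transition. In principle, neither structural data nor measurements at other concentrations are needed to obtain the interactions and electrovalences.

Two extensions are immediate. First, an unknown constant double-layer current does no harm, since it is the limit of $j$ as $E\to-\infty$. Second, Step B does not use the value of $\alpha$. If $L$ is infinite or divisible by 3, the coverages $(\Theta_{\rm C},\Theta_{\rm S})$ change from $(1,0)$ to $(0,1/3)$ over the complete scan. The total charge, $e[z_{\rm C}-(1-\alpha)z_{\rm S}/3]$, then determines $\alpha$ as well.

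Our results have definite limits. They concern equilibrium currents and the interactions in Eq. (1), and they do not show that this model is exact for the real interface. We have produced no new numerical estimates of the interactions. We have not estimated the constant $C$, and it may be large, because the amplitudes that resolve the sulfate shells belong to small terms in the tail of the current. The inversion formulas therefore establish uniqueness but are not a practical recipe for noisy data. Finding the potentials and compositions that minimize $C$ is the natural next problem.
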